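\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{How Far Choice Can Move the Colorability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $k$-colorability in Achlioptas processes, where a graph with $n$ vertices and $\alpha n$ edges is built by choosing each edge from $r$ random ones. Without choice, $k$-colorability is lost at $\alpha \sim k \ln k$. For every $r \ge 2$ and large $k$, we determine how far this threshold can be moved in each direction. On-line rules can raise it to order $k^r$ and no further, while off-line rules reach order $k^r \ln k$. Both kinds of rule can lower it by the factor $\max_{0<a\le 1} (1-(1-a^2)^r)/a$, and asymptotically by no more. The last result rests on a theorem about all subgraphs of a sparse random graph: with high probability, every subgraph $H$ of $G(n,d/n)$ has chromatic number at most $(\mad(H)+o(d))/(2\ln d)$, where $\mad(H)$ is its maximum average degree.
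\end{abstract}

\section{Introduction}

A random graph with $n$ vertices and $m=\alpha n$ edges stops being $k$-colorable when its density $\alpha$ passes a threshold. The problem of locating this threshold goes back to Erd\H{o}s and R\'enyi~\cite{ER}. For $k \ge 3$ the transition is sharp~\cite{AF}, and a long line of work~\cite{Luczak,AN,COV,CO} places it at
\[
\alpha = k \ln k - \tfrac12 \ln k + O(1) \, .
\]
In particular, a random graph of large constant average degree $d$ has chromatic number about $d/(2\ln d)$.

Achlioptas asked what happens to such thresholds when we have a little control over the edges. In each of $m$ rounds we receive an \emph{offer} of $r$ independent, uniformly random pairs of distinct vertices, and we must add one of them to the graph. An \emph{on-line} rule sees only the offers made so far. An \emph{off-line} rule sees them all in advance. Choice can delay the giant component~\cite{BF} or hasten it~\cite{BK}, and its effect has also been studied for small subgraphs~\cite{KLoS} and Hamilton cycles~\cite{KLuS}. For satisfiability, Sinclair and Vilenchik~\cite{SV} delayed the $2$-SAT transition, and Perkins~\cite{Perkins} delayed the $k$-SAT transition by favoring a fixed assignment. Dani, D\'{\i}az, Hayes, and Moore~\cite{DDHM} reduced the number of choices needed. They also lowered the threshold, by favoring clauses inside a fixed set of variables.

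To our knowledge, the corresponding problem for colorability has remained open. The immediate bounds are far apart. The chosen graph lies inside the graph of all offered edges, so no rule can bring the threshold much below $(k\ln k)/r$. The first moment method shows that no rule can push it above $k^r \ln k$. Improving either bound requires an argument that applies to all rules at once. Results on random block graphs~\cite{MPST,IK} assume independent edges, which an adaptive rule does not produce. Results on all graphs of large girth, or without triangles, give $(1+o(1))\Delta/\ln\Delta$ colors for maximum degree $\Delta$~\cite{Kim,Molloy}. This is twice what a random graph needs. Whether that factor of two can be removed, here or in Shearer's bound on independent sets~\cite{Shearer}, is a well-known open problem.

We determine both extremes for large $k$. First, we show that the best on-line rule raises the threshold to $\Theta(k^r)$. Second, we show that off-line rules reach $\Theta(k^r \ln k)$, so seeing the future is worth an unbounded factor. Third, we remove the factor of two for independent sets in any graph whose edges are unpredictable, even if an adaptive adversary steers them. The failure probability is so small that the result holds for every subgraph of a sparse random graph. Finally, we use this to show that the lowest threshold of any rule, on-line or off-line, is
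\begin{equation}
\label{eq:gamma}
(1+o(1)) \, \frac{k \ln k}{\gamma_r}
\quad\text{where}\quad
\gamma_r = \max_{0<a\le 1} \frac{1-(1-a^2)^r}{a} \, .
\end{equation}
Equivalently, at large density $\alpha$, the smallest chromatic number that an on-line rule can achieve is $\Theta(\alpha^{1/r})$, and the largest is $(\gamma_r+o(1))\,\alpha/\ln\alpha$.

\paragraph*{Conventions.} An event holds w.h.p.\ if its probability tends to $1$ as $n\to\infty$ with the other parameters fixed. We write $\Ent$, $\MI$ and $\KL$ for entropy, mutual information and relative entropy, with natural logarithms. We write $\KL(X\mid Y \,\|\, \pi)$ for the relative entropy of the law of $X$ given $Y$ with respect to $\pi$, averaged over $Y$. We will use the variational inequality
\begin{equation}
\label{eq:dv}
\E_\mu f \le \KL(\mu\,\|\,\pi) + \ln \E_\pi e^f \, .
\end{equation}
We will also use the standard fact that \emph{small sets are $3$-colorable}. Namely, a union bound gives an absolute constant $c_0>0$ such that, for $d\ge1$, w.h.p.\ every set of $s \le c_0 n/d^3$ vertices of $G(n,d/n)$ spans fewer than $3s/2$ edges. Every such set is then $2$-degenerate.

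\section{On-Line Choices Raise the Threshold to Order $k^r$, and No Further}

The rule that raises the threshold is simple. As in the rules for $k$-SAT in~\cite{Perkins,DDHM}, we favor a fixed structure, so that the constraints which still matter are subcritical.

\begin{theorem}
\label{thm:raise}
Let $r\ge 2$, $k \ge 3$ and $\alpha < \frac12 \lfloor k/3\rfloor^r$. There is an on-line rule whose graph is $k$-colorable w.h.p.
\end{theorem}

\begin{proof}
Divide the vertices as evenly as possible into $q=\lfloor k/3 \rfloor$ blocks. Choose an edge between two blocks if one is offered, and otherwise choose the first edge. In each round, a given block receives an edge with probability $(1+o(1))q^{-r-1}$, and that edge is uniform within the block. So each block induces a random graph of density $\alpha q^{-r}+o(1) < 1/2$. W.h.p.\ all its components have at most one cycle~\cite{ER}, and we can color it with three colors of its own.
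\end{proof}

This rule makes no use of the entropy $n \ln k$ of the set of all colorings, which is the source of the factor $\ln k$ in the ordinary threshold. We now show that no on-line rule can make much use of it. To benefit from a choice, a rule must have some idea of which pairs will end up with the same color. The next lemma says that this is possible only when most of the entropy is already gone.

\begin{lemma}
\label{lem:entropy}
Let $r\ge2$ and $n \ge 2k$. Let $\sigma$ be a random partition of $[n]$ into at most $k$ unlabeled classes, with entropy $hn$. Let $K(u,v)$ be the probability that $u$ and $v$ are in the same class. If $e_1,\dots,e_r$ is a uniformly random offer, then
\[
\E \min_{i} K(e_i) \ge \left( \frac{e^{h/3}}{80k} \right)^{r} .
\]
\end{lemma}

\begin{proof}
Write the left-hand side as $(a/k)^r$. For $0<y\le1$, Markov's inequality and independence give $\Pr[K(e_1)\ge y] \le (a/k)y^{-1/r} \le (a/k) y^{-1/2}$. Integrating,
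\begin{equation}
\label{eq:lightK}
\E\big[ K(e_1) \one[K(e_1)\le y] \big] \le 2a\sqrt{y}/k \, .
\end{equation}
By convexity, $\E K(e_1) \ge (n/k-1)/(n-1) \ge 1/(2k)$. So the case $y=1$ gives $a\ge 1/4$, and also
\[
\sum_{u,v\in[n]} K(u,v) \le n + 2an^2/k \le 4an^2/k \, .
\]

Let $f$ be a uniformly random permutation whose cycles are the classes of $\sigma$. Then $f$ determines $\sigma$, so $\Ent(\sigma)=\Ent(f)-\Ent(f\mid\sigma)$. A class of size $s$ has $(s-1)!\ge s^s e^{-2s}$ cyclic orders, so $\Ent(f\mid\sigma)\ge n\ln(n/k)-2n$. Let $v$ be a uniformly random vertex. Comparing the law of $(v,f(v))$ with the distribution proportional to $K$, we get
\[
\frac{\Ent(f)}{n} \le \Ent(v,f(v)) - \ln n \le \ln\frac{4an}{k} + \E \ln \frac1{K(v,f(v))} \, .
\]

It remains to bound the last term. For any $\delta>0$, the class of $v$ is smaller than $\delta n/k$ with probability at most $\delta$. Otherwise, given $\sigma$ and $v$, each other member of the class equals $f(v)$ with probability at most $2k/(\delta n)$. Since $K(v,v)=1$, for $y<1$ inequality~\eqref{eq:lightK} gives
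\[
\Pr[K(v,f(v))\le y] \le \delta + 4a\sqrt y/\delta \, .
\]
With the best $\delta$ this is $4\sqrt a\, y^{1/4}$. Hence $\E\ln(1/K(v,f(v))) \le 4\ln(4\sqrt a)+4$. Altogether,
\[
h \le 3\ln a + 5\ln 4+6 \le 3\ln(80a) \, . \qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:noraise}
Let $r\ge2$, $n\ge 2k$ and $m > 4(80k)^r n$. Under any on-line rule, the graph is $k$-colorable with probability less than $e^{-n}$.
\end{theorem}

\begin{proof}
We may assume that the rule is deterministic. Suppose that it succeeds with probability at least $e^{-n}$, and condition the offers $O_1,\dots,O_m$ on success. Let $\sigma$ be the partition given by a proper $k$-coloring of the final graph. Let $\pi$ be the uniform distribution on offers, and define
\[
h_t = \Ent(\sigma\mid O_{\le t})/n \, , \qquad
\kappa_t = \KL(O_{t+1}\mid O_{\le t} \,\|\, \pi) \, .
\]
By the chain rule, $\sum_t \kappa_t \le n$.

Fix $O_{\le t}$ and $\sigma$. Let $q$ be the $\pi$-probability of the offers for which the rule would next choose an edge inside a class of $\sigma$. The conditional law of $O_{t+1}$ avoids these offers, so its relative entropy is at least $-\ln(1-q)\ge q$. Therefore
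\[
\E q \le \KL(O_{t+1}\mid O_{\le t},\sigma \,\|\, \pi) = \kappa_t + n(h_t-h_{t+1}) \, .
\]
Now fix only $O_{\le t}$, and define $K$ from the conditional law of $\sigma$. The average of $q$ over $\sigma$ is the expected value of $K$ on the edge chosen from a uniform offer, which is at least $\E\min_i K(e_i)$. Lemma~\ref{lem:entropy} and Jensen's inequality give $\E q \ge (80k)^{-r}e^{h_t/3}$. Since $h_t$ is nonnegative and nonincreasing,
\[
(80k)^{-r} \le \kappa_t + n e^{-h_t/3}(h_t-h_{t+1}) \le \kappa_t + n\int_{h_{t+1}}^{h_t} e^{-h/3}\,\mathrm{d}h \, .
\]
Summing over $0 \le t<m$ gives $m(80k)^{-r}\le 4n$, a contradiction.
\end{proof}

Note that $k$ and $r$ may grow with $n$ in Theorem~\ref{thm:noraise}. Note also that the coloring in Theorem~\ref{thm:raise} can be found in linear time. So at any fixed density, a linear-time algorithm comes within an absolute constant factor of the smallest chromatic number that any on-line rule can achieve.

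\section{Off-Line Choices Gain Another Factor of $\ln k$}

An off-line rule only needs a coloring under which every offer contains a properly colored edge. We can find one with a version of the greedy algorithm for random graphs~\cite{GM}.

\begin{theorem}
\label{thm:offline}
For each $r\ge2$ there is a $c_r>0$ such that the following holds for large $k$. If $\alpha\le c_r k^r\ln k$, then w.h.p.\ some choice of edges gives a $k$-colorable graph. If $\alpha\ge k^r\ln k$, then w.h.p.\ no choice does.
\end{theorem}

\begin{proof}
The expected number of suitable colorings is at most $k^n(1-k^{-r}+O(1/n))^m$, which proves the second statement. For the first, it is enough to find a suitable coloring with $k+3$ colors when $\alpha = k^r\ln k/(r2^{r+3})$. By monotonicity, we may take the number of rounds to be Poisson with mean $2\alpha n$. Then the possible offers appear independent Poisson numbers of times, each with mean $2\alpha n/\binom n2^r$.

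For $v=1,\dots,n$, reveal the offers whose largest vertex is $v$. If $v$ appears more than once in one of them, which has probability $O(1/n)$, leave $v$ uncolored. Otherwise, say that such an offer \emph{forbids} the color $c$ if all its other vertices are colored, and giving $v$ the color $c$ would make all its edges monochromatic. At least $k/2$ of the $k$ colors have so far been used fewer than $2n/k$ times. Give $v$ one of these that is not forbidden, and leave $v$ uncolored if there is none.

There are at most $n^2/k$ monochromatic pairs at any time. So the number of offers that forbid an eligible color is Poisson with mean at most
\[
r\cdot\frac{2n}{k}\left(\frac{n^2}{k}\right)^{r-1} \frac{2\alpha n}{\binom n2^r} = \left(\frac12+o(1)\right)\ln k \, ,
\]
and these numbers are independent for different colors. Whatever happened earlier, $v$ is left uncolored with probability at most $e^{-\sqrt k/2}+o(1)$. Thus w.h.p.\ at most $e^{-\sqrt k/3}n$ vertices are left uncolored.

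The offered edges w.h.p.\ lie in a copy of $G(n,d/n)$ with $d=5r\alpha$, which is polynomial in $k$. Since small sets are $3$-colorable, we can use three new colors on the uncolored vertices so that every offered edge touching them is proper. Every offer now contains a proper edge.
\end{proof}

\section{Unpredictable Edges Leave Large Independent Sets}

To limit how far a rule can lower the threshold, we have to color whatever graph it builds. In this section we find the independent sets that we will use as color classes. We work with a much more general adversary than an Achlioptas rule.

A \emph{$p$-bounded process} on $n$ vertices is a finite sequence of trials. Before trial $t$, an adversary who knows all earlier outcomes names a pair $e_t$ and a probability $p_t$. The trial succeeds with probability $p_t$, in which case $e_t$ becomes an edge. The only restriction is that $\sum_{t:e_t=e}p_t\le p$ for every pair $e$, whatever the outcomes.

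To handle irregular graphs, we fix $0<\eps<1/2$ and also let the adversary split $e_t=\{u,v\}$ into \emph{shares} $s_t(u),s_t(v)\ge\eps$ with sum $1$, before the trial. The \emph{load} of a vertex is the sum of its shares in successful trials. If all shares are $1/2$, the load is half the degree.

Given $D$, let
\[
x = (2-\eps)\frac{\ln D}{D} \, .
\]
Call a graph on $n$ vertices \emph{$(\eps,D)$-rich} if it has a random independent set $I$ such that
\begin{equation}
\label{eq:rich}
\max_v \Pr[v\in I]\le x \, , \qquad
\E|I|\ge(1-\eps)xn \, , \qquad
\sum_{\{u,v\}} \big(\Pr[u,v\in I]-8x^2\big)_+ \le \sqrt D\, xn \, ,
\end{equation}
where the sum is over pairs of distinct vertices.

\begin{theorem}
\label{thm:rich}
For each $0<\eps<1/2$ there is a $D_0$ such that the following holds for all $D\ge D_0$, $0<p\le D^{-\eps}$ and $n$. In any $p$-bounded process, the probability that all loads are at most $D/2$ but the graph is not $(\eps,D)$-rich is less than $p^{\eps xn/5}$.
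\end{theorem}

Our strategy is to condition on failure, pick a secret random set $S$, and force the trials inside $S$ to fail. Each vertex of $S$ has a budget for this interference. The budgets are small enough that the adversary learns almost nothing about $S$. Without knowing $S$, the adversary cannot use them up, so most of $S$ stays independent.

Planting a solution and comparing it with samples from the posterior is a known method; see~\cite{ACO,MNSZ}. We also use the pinning argument of Montanari~\cite{Montanari} and Raghavendra and Tan~\cite{RT}. Paying for the conditioning one step at a time, as we also did in Theorem~\ref{thm:noraise}, goes back to Marton~\cite{Marton}.

\begin{proof}
In this proof $o(\cdot)$ refers to $D\to\infty$ with $\eps$ fixed, uniformly in everything else. A quantity is \emph{negligible} if, for large $D$, it is at most $D^{-c}xn$ for some $c=c(\eps)>0$.

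If $xn\le1$, every graph is rich: let $I=\{v\}$ with probability $x$ for each $v$, and let $I$ be empty otherwise. So assume that $xn>1$, and set
\[
\rho=2D^{-\eps/2} \, , \qquad \eta=D^{-\eps/4} \, , \qquad N=\lceil \eta n\rceil\le 2\eta n \, , \qquad B=(1-\eps/4)\ln D \, .
\]

\paragraph*{Step 1: Conditioning on failure.}
We may assume that the adversary is deterministic. Let $T$ be the sequence of outcomes and $P$ its law. Let $F$ be the event in the theorem, and suppose that $P(F)\ge p^{\eps xn/5}$. Let $P^*=P(\,\cdot\mid F)$, and let $p_t^*$ be the $P^*$-probability that trial $t$ succeeds, given the earlier outcomes.

Call trial $t$ \emph{rigged} if $p_t^*>p_t/\sqrt p$, and let $R$ be the number of successful rigged trials. Put $z=p^{-1/4}/2$. A rigged trial satisfies
\[
z\sqrt{p_tp_t^*}+\sqrt{(1-p_t)(1-p_t^*)}\le \frac{p_t^*}{2}+1-\frac{p_t^*}2=1 \, .
\]
By Cauchy--Schwarz, any trial satisfies the same bound with $1$ in place of $z$. Applying these bounds one trial at a time gives $\E_{P^*}\big[z^R\sqrt{P(T)/P^*(T)}\big]\le1$. That is,
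\begin{equation}
\label{eq:rigged}
\E_{P^*} z^R \le P(F)^{-1/2} \le p^{-\eps xn/10} \, .
\end{equation}

Next we give each trial a \emph{weight} $w_t$, determined by the earlier outcomes. A vertex $v$ is \emph{exhausted} once the sum of $s_t(v)w_t$ over its trials so far reaches $(1+\eps/8)D/2$. Set $w_t=0$ if trial $t$ is rigged or has an exhausted endpoint. Otherwise set $w_t=-\ln(1-p_t^*)\le 2p_t/\sqrt p$. The total weight on any pair is then at most $\rho\le1$. Let
\[
\Lambda(v,u)=\sum_{t:\,e_t=\{u,v\}}s_t(v)w_t \, , \qquad \Lambda(v,A)=\sum_{u\in A}\Lambda(v,u) \, , \qquad \Lambda(v)=\Lambda(v,[n]) \, .
\]
We have $\Lambda(v)\le(1+\eps/8)D/2+1\le D$. Since all shares are at least $\eps$, it follows that
\begin{equation}
\label{eq:Lambda}
\Lambda(v,u)\le\rho \, , \qquad x\Lambda(v)\le(1-3\eps/8)\ln D \, , \qquad \sum_v\Lambda(v,u)\le D/\eps \, .
\end{equation}

\paragraph*{Step 2: Planting and pinning.}
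Let $S$ contain each vertex independently with probability $x$, and call its law $\pi$. Given $S$, generate $T$ as follows. Trial $t$ is \emph{blocked} if $w_t>0$, $e_t\subseteq S$, and neither endpoint is spent. Here $v\in S$ is \emph{spent} once the sum of $s_t(v)w_t$ over its blocked trials so far reaches $B$; this sum never exceeds $B+1$. Blocked trials fail, and every other trial succeeds with probability $p_t^*$. From now on, probabilities refer to this experiment.

The set $\cB$ of blocked trials is a function of $(S,T)$. Write $w(\cB)$ for its total weight. Then
\begin{equation}
\label{eq:density}
\Pr[T\mid S]=P^*(T)\,e^{w(\cB)}\,\one[\text{all trials in $\cB$ fail}] \, .
\end{equation}
In particular, $T\in F$ always. Let $\kappa=\KL(T\,\|\,P^*)$.

Let $u_1,u_2,\ldots$ be uniformly random vertices, independent of each other and of $(S,T)$. Let $Y_j$ record $u_1,\dots,u_j$ and which of them are in $S$. The indicator $\xi_v=\one[v\in S]$ has entropy at most $x\ln(e/x)\le x\ln D$. So for each $v$, the chain rule gives
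\[
\sum_{j=N}^{2N-1}\frac1n\sum_u \MI(\xi_u;\xi_v\mid T,Y_j)\le x\ln D \, .
\]
Hence we can fix $j\in[N,2N)$ such that $Y=Y_j$ satisfies $\sum_{u,v}\MI(\xi_u;\xi_v\mid T,Y)\le \eta^{-1}xn\ln D$. Note that $\nu=\MI(S;Y\mid T)\le 2Nx\ln D$ is negligible.

Define the posterior probabilities
\[
\theta_v=\Pr[v\in S\mid T,Y] \, , \qquad K_{uv}=\Pr[u,v\in S\mid T,Y] \, .
\]
Call a pair of distinct vertices \emph{correlated} if $K_{uv}>8\theta_u\theta_v$, and let $\Gamma$ be the sum of $K_{uv}$ over the correlated pairs. For fixed $(T,Y)$, the mutual information of $\xi_u$ and $\xi_v$ is a sum of four nonnegative terms of the form $y\ln(y/y')-y+y'$. For a correlated pair, the term with $y=K_{uv}$ and $y'=\theta_u\theta_v$ is at least $K_{uv}$. Therefore
\begin{equation}
\label{eq:pinning}
\E\Gamma\le\eta^{-1}xn\ln D \, .
\end{equation}

\paragraph*{Step 3: An inequality for replicas.}
Given $(T,Y)$, draw $\ell\ge2$ independent samples $S_1,\dots,S_\ell$ from the posterior law of $S$. Each triple $(S_i,T,Y)$ has the same law as $(S,T,Y)$. Let $\cB_i$ be the set of trials blocked by $S_i$, write $\mathbf S=(S_1,\dots,S_\ell)$, and define
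\[
\Phi_\ell=\KL(\mathbf S\,\|\,\pi^\ell) \, , \qquad
a_i=\E\Big|S_i\cap\bigcup_{i'<i}S_{i'}\Big| \, , \qquad
b_i=\E\, w\Big(\cB_i\cap\bigcup_{i'<i}\cB_{i'}\Big) \, .
\]
We claim that
\begin{equation}
\label{eq:replica}
\Phi_\ell+(\ell-1)\kappa\le \ell\nu+\sum_{i\le\ell} b_i \, .
\end{equation}
To prove this, we bound $\Xi=\KL\big((\mathbf S,T)\,\|\,\pi^\ell\times P^*\big)$ from both sides. By~\eqref{eq:density}, $\MI(S;T)+\kappa=\E w(\cB)$. So, by convexity of relative entropy,
\[
\Xi\le\kappa+\KL(\mathbf S\mid T,Y\,\|\,\pi^\ell)=\kappa+\ell\,\MI(S;T,Y)=\ell\,\E w(\cB)-(\ell-1)\kappa+\ell\nu \, .
\]
For the other side, fix $\mathbf S$. Let $P'$ be the law of the process that follows $P^*$, except that a trial is forced to fail if any $S_i$ blocks it. On its support, $P'$ has density $\exp w(\bigcup_i\cB_i)$ with respect to $P^*$. The law of $T$ given $\mathbf S$ lives on this support, and its relative entropy with respect to $P'$ is nonnegative. Hence
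\[
\Xi=\Phi_\ell+\KL(T\mid\mathbf S\,\|\,P^*)\ge\Phi_\ell+\E\, w\Big(\bigcup_i\cB_i\Big)=\Phi_\ell+\ell\,\E w(\cB)-\sum_ib_i \, .
\]
This proves~\eqref{eq:replica}.

We need four estimates to go with it. First, for a fixed set $A$ we have $\ln\E_\pi e^{\lambda|S\cap A|}\le e^\lambda x|A|$. Apply~\eqref{eq:dv} to $S_i$ given the earlier replicas, with $A$ their union, and sum over $i$. For any $\lambda>0$ this gives
\begin{equation}
\label{eq:vertex}
\Phi_\ell\ge\lambda\sum_ia_i-e^\lambda\ell^2x^2n \, .
\end{equation}
Second, let $M(\tau)=\E\sum_v\theta_v\one[\theta_v>\tau]$ be the expected number of $v\in S$ with $\theta_v>\tau$. We have $a_i=\E\sum_v\theta_v(1-(1-\theta_v)^{i-1})$. This is at least $M(1/\ell)/3$ when $i-1\ge\ell/2$, which holds for at least $\ell/3$ values of $i$. So
\begin{equation}
\label{eq:M}
M(1/\ell)\le\frac9\ell\sum_ia_i \, .
\end{equation}
Third, both endpoints of a trial counted by $b_i$ are counted by $a_i$. Dividing its weight between them according to their shares gives
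\begin{equation}
\label{eq:edge1}
b_i\le(B+1)a_i \, .
\end{equation}
Fourth, for any $\tau>0$,
\begin{equation}
\label{eq:edge2}
b_i\le\frac{B+1}{\eps}M(\tau)+\rho\,\E\Gamma+8\ell\tau^2(B+1)xn \, .
\end{equation}
Here the first term bounds the expected weight of the trials in $\cB_i$ that have an endpoint with $\theta_v>\tau$. The second does the same for the trials in $\cB_i$ on correlated pairs. Any other trial in $\cB_i$ has $K_{e_t}\le8\tau^2$, so given $(T,Y,S_i)$ its pair lies in another replica with probability at most $8\ell\tau^2$. Since $\E w(\cB_i)\le(B+1)xn$, this gives the third term.

\paragraph*{Step 4: The planted set stays hidden.}
Combine~\eqref{eq:replica}, \eqref{eq:edge1} and~\eqref{eq:vertex} with $\lambda=B+2$. We get
\[
\frac1\ell\sum_ia_i+\frac\kappa2\le\nu+e^2D^{1-\eps/4}\ell x^2n \, .
\]
For $\ell=\lceil D^{\eps/8}\rceil$ the right-hand side is negligible. So $\kappa$ is negligible, and by~\eqref{eq:M} so is $M(D^{-\eps/8})$.

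Now we increase the number of replicas. Suppose that $M(D^{-\beta})$ is negligible for a constant $\beta>0$. Take $\tau=D^{-\beta}$ and $\ell=\lceil D^{\beta'}\rceil$ for a constant $0<\beta'\le3\beta/2$. Using~\eqref{eq:pinning}, we see that all three terms in~\eqref{eq:edge2} are negligible. By~\eqref{eq:replica}, so is $\Phi_\ell/\ell$. If $\beta'\le3/4$, then~\eqref{eq:vertex} with $\lambda=1$ and~\eqref{eq:M} show that $M(D^{-\beta'})$ is negligible too. After a number of iterations that depends only on $\eps$, we reach $\beta=3/4$. One more application shows that $\Phi_\ell/\ell$ is negligible for $\ell=\lceil D^{9/8}\rceil$.

Fix this $\ell$, and let $X_v\in\{0,1\}^\ell$ record which replicas contain $v$. Given $\theta_v$, its bits are independent with mean $\theta_v$. Their sum is a sufficient statistic for $\theta_v$, so $\MI(\theta_v;X_v)\le\ln(\ell+1)$. Write $\KL(\theta\,\|\,x)$ for the relative entropy of two Bernoulli laws. Since $\pi^\ell$ is a product over the vertices,
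\[
\Phi_\ell\ge\sum_v\big(\ell\,\E\,\KL(\theta_v\,\|\,x)-\MI(\theta_v;X_v)\big)
\ge\ell\sum_v\E\big(\sqrt{\theta_v}-\sqrt x\big)^2-n\ln(\ell+1) \, .
\]
As $n\ln(\ell+1)/\ell$ is negligible, so is the last sum. Also $\sum_v\E(\sqrt{\theta_v}+\sqrt x)^2\le4xn$. By Cauchy--Schwarz,
\begin{equation}
\label{eq:flat}
\Psi=\E\sum_v|\theta_v-x| \quad\text{is negligible.}
\end{equation}

\paragraph*{Step 5: Few vertices are spent or exhausted.}
A spent vertex $v$ has $\Lambda(v,S)\ge B$. We estimate $\Lambda(v,S)$ from the pinned vertices. Let
\[
Z_v=\frac nN\sum_{i\le N}\Lambda(v,u_i)\,\xi_{u_i} \, , \qquad
W=\{v: Z_v\ge(1-5\eps/16)\ln D\} \, .
\]
These are functions of $(T,Y)$. Given $(S,T)$, the variable $Z_v$ has mean $\Lambda(v,S)$ and variance at most $(\rho/\eta)\Lambda(v,S)$. By Chebyshev's inequality, each spent vertex is in $W$ with conditional probability at least $1/2$. So the expected number of spent vertices is at most
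\begin{equation}
\label{eq:spent}
2\,\E|S\cap W|=2\,\E\sum_{v\in W}\theta_v\le2x\,\E|W|+2\Psi \, .
\end{equation}

To bound $\E|W|$, reveal $T$ and then $Y_1,\dots,Y_N$ in turn. Let $\theta_u^{(i)}=\E[\theta_u\mid T,Y_i]$. Subtracting from each term of $Z_v$ its conditional mean, we can write $Z_v=x\Lambda(v)+Z'_v+Z''_v$, where
\[
Z'_v=\frac1N\sum_{i\le N}\sum_u\Lambda(v,u)\big(\theta_u^{(i-1)}-x\big)
\]
and $Z''_v$ is a sum of martingale differences. By~\eqref{eq:Lambda}, \eqref{eq:flat} and Jensen's inequality,
\[
\sum_v\E|Z'_v|\le\frac D\eps\,\Psi=o(n) \, , \qquad
\sum_v\E (Z''_v)^2\le\frac\rho\eta\sum_v\E\Lambda(v,S)\le\frac\rho\eta\cdot\frac D\eps\, xn=o(n) \, .
\]
By~\eqref{eq:Lambda} again, $v\in W$ requires $Z'_v+Z''_v\ge(\eps/16)\ln D$. Hence $\E|W|=o(n)$, and~\eqref{eq:spent} is $o(xn)$.

Next, fix $S$ and $v$. Sum $s_t(v)(\one[\text{trial $t$ succeeds}]-p_t^*)$ over the unblocked trials at $v$ with positive weight. This is a martingale, and its variance is at most $D$ since $p_t^*\le w_t$. Suppose that $v$ is exhausted. Since $p_t^*\ge(1-\rho)w_t$, the terms $s_t(v)p_t^*$ add up to at least $(1-\rho)((1+\eps/8)D/2-B-1)$. But the load of $v$ is at most $D/2$, because $T\in F$. So the martingale ends below $-\eps D/20$, which has probability $o(1)$. Thus the expected number of exhausted vertices in $S$ is also $o(xn)$.

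\paragraph*{Step 6: The independent set.}
Delete from $S$ all spent or exhausted vertices, and one endpoint of each successful rigged trial. What remains is independent, since any unblocked trial inside $S$ that succeeds is rigged or has a spent or exhausted endpoint. Since $\ln z\ge\frac15\ln(1/p)\ge1$, inequalities~\eqref{eq:dv} and~\eqref{eq:rigged} give
\[
\E R\le\kappa+\eps xn/2 \, .
\]
Finally, keep each remaining vertex $v$ independently with probability $\min(1,x/\theta_v)$, and call the result $I$. This loses at most $\Psi$ more vertices in expectation, so $\E|I|\ge(1-\eps/2-o(1))xn$.

Given $(T,Y)$, each vertex is in $I$ with probability at most $x$, and each pair that is not correlated is in $I$ with probability at most $8x^2$. So the sum in~\eqref{eq:rich} is at most $\Gamma$. The variable $xn-\E[\,|I|\mid T,Y]$ is nonnegative. By Markov's inequality, it is at most $\eps xn$ with probability at least $1/2-o(1)$. By~\eqref{eq:pinning}, $\Gamma\le\sqrt D\,xn$ with probability $1-o(1)$. Thus for some $(T,Y)$ the conditional law of $I$ satisfies~\eqref{eq:rich}. This contradicts $T\in F$.
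\end{proof}

When $D$ is constant and $p=O(1/n)$, the failure probability in Theorem~\ref{thm:rich} is $n^{-\Omega(n)}$. This is small enough for a union bound over all subgraphs of a sparse random graph.

\begin{corollary}
\label{cor:subgraphs}
Fix $0<\eps<1/2$, $D\ge D_0(\eps)$, $d\ge1$ and $\beta>0$. W.h.p.\ the following holds for every subgraph $H$ of $G(n,d/n)$ with at least $\beta n$ vertices. If the edges of $H$ can be split into shares from $\{\eps,1/2,1-\eps\}$ so that all loads are at most $D/2$, then $H$ is $(\eps,D)$-rich.
\end{corollary}

\begin{proof}
Call $H$ \emph{bad} if it has such a split but is not rich. Fix a set $V\subseteq[n]$ with $|V|\ge\beta n$. For each pair in $V$ and each of its three possible splits, run one trial with probability $1/n$. This process is $(3/n)$-bounded. It produces a given graph $H$ on $V$, with a given split, with probability at least $n^{-e(H)}e^{-2n}$. By Theorem~\ref{thm:rich},
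\begin{equation}
\label{eq:count}
\sum_{\text{bad $H$ on $V$}}n^{-e(H)}\le e^{2n}(3/n)^{\eps x\beta n/5} \, .
\end{equation}
A bad graph has at most $Dn/2$ edges. So the expected number of bad subgraphs of $G(n,d/n)$ with at least $\beta n$ vertices is at most $2^nd^{Dn/2}$ times the right-hand side. This tends to $0$.
\end{proof}

Since small sets are $3$-colorable, it follows that w.h.p.\ \emph{every} subgraph $H$ of $G(n,d/n)$ with maximum degree at most $D$ has an independent set of size $(2-3\eps)|V(H)|\ln D/D$. This is asymptotically twice Shearer's bound, and it holds however large $d$ is compared to $D$. Likewise, there are $n^{Dn/2}e^{O(n)}$ labeled $D$-regular graphs~\cite{BC}, so by~\eqref{eq:count} all but an $n^{-\Omega(n)}$ fraction of them have such a set. Random regular graphs show that the constant $2$ cannot be improved~\cite{FL}.

\section{Choices Lower the Threshold by a Factor of $\gamma_r$, and No More}

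We now turn independent sets into colorings. Let $e_H(X)$ be the number of edges of $H$ inside $X$, and let $\mad(H)=\max_{X\ne\emptyset}2e_H(X)/|X|$. We color $H$ in small bites, as in R\"odl's nibble method~\cite{Rodl}. The first and third conditions in~\eqref{eq:rich} make the degrees shrink in proportion to the uncolored set.

\begin{theorem}
\label{thm:mad}
For every $\eps>0$ and every sufficiently large constant $d$, w.h.p.\ every subgraph $H$ of $G(n,d/n)$ satisfies
\[
\chi(H)\le\frac{\mad(H)+\eps d}{2\ln d} \, .
\]
\end{theorem}

\begin{proof}
We may assume that $\eps<1/2$, and it is enough to prove the bound with $O(\eps)$ in place of $\eps$. Let $J=\lceil\eps^{-1}\ln(1/\eps)\rceil$. Choose $\zeta>0$ small in terms of $\eps$, and then $d$ large. In this proof $o(1)$ refers to $d\to\infty$. W.h.p.\ $G=G(n,d/n)$ has the following properties.
\begin{enumerate}
\item[(i)] At most $n/d$ vertices lie in a triangle or have degree above $2d$.
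\item[(ii)] Every set $X$ satisfies $e_G(X)\le d|X|\max(|X|/n,\,1/\ln^2d)$.
\item[(iii)] The conclusion of Corollary~\ref{cor:subgraphs} holds, with $\zeta$ in place of $\eps$ and with $\beta=\eps$, for all integers $D$ between $D_0(\zeta)$ and $4d$.
\end{enumerate}
The first two are standard; (ii) follows from the Chernoff bound and a union bound over $X$.

We first note that any set of at most $2\eps n$ vertices can be colored with $(6\eps+o(1))d/\ln d$ colors. Shearer~\cite{Shearer} proved that a triangle-free graph with $n'$ vertices and average degree at most $d'$ has an independent set of size $(1-o(1))n'\ln d'/d'$ as $d'\to\infty$. Put aside the vertices in triangles. While at least $n/\ln^2d$ others remain, Shearer's theorem and (ii) let us remove an independent set of size $n\ln d/(3d)$. By (ii), the vertices left over or put aside induce a graph of degeneracy at most $4d/\ln^2d$, and we color them greedily.

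Now let $\mu=\mad(H)+\eps d$. By (ii), $\eps d\le\mu\le3d$. It remains to color all but $2\eps n$ vertices of $H$ with $(1+O(\eps))\mu/(2\ln d)$ colors. By Hakimi's theorem~\cite{Hakimi}, $H$ has an orientation with all out-degrees at most $\lceil\mad(H)/2\rceil\le\mu/2$. Discard the vertices whose degree in $G$ exceeds $2d$, and let $W_0$ be the rest of $V(H)$. We construct sets $W_0\supseteq W_1\supseteq\cdots$ such that
\begin{equation}
\label{eq:invariant}
|W_j|\le(e^{-\eps j}+2j\zeta)n \, , \qquad
\text{all out-degrees in $H[W_j]$ are at most } e^{-\eps j}\mu/2+j\sqrt\zeta\,d \, .
\end{equation}
We stop when $j=J$ or $|W_j|<\eps n$.

Given $W_j$, give the share $1-\zeta$ of each edge to its tail and the share $\zeta$ to its head. All loads in $H[W_j]$ are at most $D_j/2$, where
\[
D_j=\big\lceil e^{-\eps j}\mu+2j\sqrt\zeta\,d+4\zeta d\big\rceil \, .
\]
Since $\zeta$ is small, $\eps^2d\le D_j\le\min(4d,(1+\eps)e^{-\eps j}\mu)$. By (iii), $H[W_j]$ is $(\zeta,D_j)$-rich. Let $I$ be the corresponding random independent set, let $x=(2-\zeta)\ln D_j/D_j$, and let $\theta_u=\Pr[u\in I]\le x$. Take $t_j=\lceil\eps/x\rceil\le1/x$ independent copies of $I$, and use one new color for each. Say that a vertex of $W_j$ \emph{survives} if it is in none of them.

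A vertex $u$ survives with probability $(1-\theta_u)^{t_j}\le e^{-\eps}+t_j(x-\theta_u)$. By~\eqref{eq:rich}, the error terms $t_j(x-\theta_u)$ sum to at most $\zeta n$. The survival indicators of $u\ne u'$ have covariance at most $t_j\Pr[u,u'\in I]$. Let $d^+(v)$ be the out-degree of $v$ in $H[W_j]$, and let $X_v$ be the number of its out-neighbors that survive. Since all degrees are at most $2d$, \eqref{eq:rich} gives
\[
\sum_v\Var X_v\le2dn+t_j\big(32x^2d^2n+4d\sqrt{D_j}\,xn\big)=O(d^{3/2}n) \, .
\]
Therefore
\[
\E\sum_v\big(X_v-e^{-\eps}d^+(v)\big)_+\le2\zeta dn+O(d^{3/4}n)\le3\zeta dn \, .
\]
In the same way, the number of survivors has mean at most $e^{-\eps}|W_j|+\zeta n$ and variance $O(xn^2)$. By the inequalities of Markov and Chebyshev, there is an outcome in which the last sum is at most $6\zeta dn$ and at most $e^{-\eps}|W_j|+2\zeta n$ vertices survive. Discard the survivors with $X_v>e^{-\eps}d^+(v)+\sqrt\zeta\,d$, of which there are at most $6\sqrt\zeta\,n$. The other survivors form $W_{j+1}$, which satisfies~\eqref{eq:invariant}.

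When we stop, at most $(\eps+2J\zeta+6J\sqrt\zeta+1/d)n\le2\eps n$ vertices are uncolored. The number of colors used is
\[
\sum_j t_j\le J+\frac{(1+\eps+o(1))\,\mu}{(2-\zeta)\ln d}\sum_{j\ge0}\eps e^{-\eps j}=(1+O(\eps))\frac{\mu}{2\ln d} \, . \qedhere
\]
\end{proof}

So, to leading order, a rule can increase the chromatic number only by creating a dense subgraph. The rule of Dani, D\'{\i}az, Hayes, and Moore~\cite{DDHM}, which favors a fixed subset, does exactly that. We can now show that it is asymptotically optimal for coloring.

\begin{theorem}
\label{thm:lower}
Fix $r\ge2$ and $\eps>0$, let $\gamma_r$ be as in~\eqref{eq:gamma}, and let $k$ be large. If $\alpha\ge(k\ln k)/\gamma_r$, there is an on-line rule whose graph is w.h.p.\ not $k$-colorable. If $\alpha\le(1-\eps)(k\ln k)/\gamma_r$, then w.h.p.\ every choice of edges, even an off-line one, gives a $k$-colorable graph.
\end{theorem}

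\begin{proof}
Let $a$ attain the maximum in~\eqref{eq:gamma}, and fix a set $U$ of $\lfloor an\rfloor$ vertices. Choose the first offered edge inside $U$ whenever there is one. Then $U$ induces a random graph whose density is w.h.p.\ $\gamma_r\alpha+o(1)$. The first moment bound for $k$-colorability is $-\ln k/\ln(1-1/k)$, which is less than $k\ln k$. This proves the first statement.

For the second, by monotonicity we may take $\alpha=(1-\eps)(k\ln k)/\gamma_r$. The offered edges w.h.p.\ lie in a copy of $G(n,d/n)$ with $d=3r\alpha$. Let $X$ be a set of $an$ vertices, where now $a$ is arbitrary. Each round offers an edge inside $X$ with probability at most $1-(1-a^2)^r\le\gamma_ra$. By Hoeffding's inequality, the number of such rounds exceeds $\gamma_ram+\sqrt{mn}$ with probability at most $e^{-2n}$. So w.h.p., for every $X$ and every graph $H$ that can be chosen,
\[
e_H(X)\le\gamma_r\alpha|X|+\sqrt\alpha\,n \, .
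\]
Use this when $|X|\ge n/\ln^2d$, and use property (ii) above for smaller sets. We get $\mad(H)\le(2\gamma_r+o(1))\alpha$ as $k\to\infty$. Since $d\ge k$, Theorem~\ref{thm:mad} gives
\[
\chi(H)\le(\gamma_r+o(1))\frac{\alpha}{\ln k}=(1-\eps+o(1))k\le k \, . \qedhere
\]
\end{proof}

With two choices the maximum is at $a=\sqrt{2/3}$, and $\gamma_2=\frac43\sqrt{2/3}\approx1.089$. So for large $k$, two choices can multiply the threshold by $\Theta(k/\ln k)$, but can reduce it by only about $8\%$.

\section{Conclusion}

With $r$ on-line choices, the $k$-colorability threshold can be made as low as $(1+o(1))(k\ln k)/\gamma_r$ and as high as $\Theta(k^r)$, and neither limit can be passed. Off-line choices gain a factor of order $\ln k$ at the upper end, and asymptotically nothing at the lower end. Some questions remain.
\begin{enumerate}
\item Theorems~\ref{thm:raise} and~\ref{thm:noraise} give the order of the highest on-line threshold, but not its leading constant. Does this threshold, divided by $k^r$, converge as $k\to\infty$?
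\item Theorem~\ref{thm:mad} has an additive error $\eps d$, while our bound on independent sets does not depend on $d$. Is it true, for every constant $d$, that w.h.p.\ all subgraphs of $G(n,d/n)$ with maximum degree $D$ can be colored with $(1+o_D(1))D/(2\ln D)$ colors?
\item Theorem~\ref{thm:rich} leaves room for an $n^{-\Omega(n)}$ fraction of the $D$-regular graphs to have independence ratio below $(2-3\eps)\ln D/D$. Can any of these have large girth?
\end{enumerate}

\end{document}
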